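\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Limiting R-parity Violating Squark Exchange in Double Charm Decays of $B_s$ Mesons with Charmonium Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kim, Wang and Yang found that R-parity violating squark exchange could produce mixing-induced $CP$ asymmetries of $50$--$60\%$ in $\bar B^0_s\to D_s^{(*)+}D_s^{(*)-}$. We limit the responsible coupling with $B^-\to J/\psi K^-$ and $B_s\to J/\psi\phi$ data. Parity allows us to eliminate the nonfactorizable color-octet matrix element, and the remaining strong phase is taken from the interference measured in $B^+\to K^+\mu^+\mu^-$. Allowing $30\%$ corrections to the large-$N_c$ value of the color-singlet matrix element, and penguin amplitudes as large as their published bounds, we obtain
$|{\rm Im}\,\lambda''^*_{231}\lambda''_{221}|<1.8\times10^{-4}\,(m_{\tilde d}/100~{\rm GeV})^2$.
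This is 45 times below the earlier limit on the modulus. For a 1~TeV squark our limit is four to six times stronger than the one we estimate from present $B_s$ mixing data. Squark exchange then shifts the mixing-induced asymmetries of the double charm $B_s$ decays by at most $0.043$, and by at most $0.021$ if the real part of the coupling is small. The limits on slepton exchange and on $b\to c\bar cd$ couplings are not improved.
\end{abstract}

\section{Introduction}

In the Standard Model (SM) the decays $\bar B^0_s\to D_s^{(*)+}D_s^{(*)-}$ are dominated by one weak amplitude. Their $CP$ asymmetries (CPAs) are therefore sensitive to new phases in the $b\to c\bar cs$ transition. LHCb has measured \cite{LHCbDD}
\begin{equation}
\phi_s(D_s^+D_s^-)=-0.086\pm0.106\pm0.028~{\rm rad},
\label{DsDs}
\end{equation}
which leaves room for new effects of $20$--$30\%$.

Kim, Wang and Yang \cite{KWY} studied twenty-four double charm modes in the minimal supersymmetric standard model with R-parity violating (RPV) couplings, using naive factorization. For squark exchange in $b\to c\bar cs$ they found
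\begin{equation}
|\lambda''^*_{231}\lambda''_{221}|<8.05\times10^{-3}\qquad(m_{\tilde d}=100~{\rm GeV}),
\label{old}
\end{equation}
and mixing-induced CPAs as large as $\pm0.6$. Such coupling products are also limited by their box contribution to $B_s$ mixing \cite{Wang,Domingo}. J\"ager, Kirk, Lenz and Leslie \cite{JKLL} constrained all twenty $b\to c\bar cs$ operators. They allowed complex coefficients for the SM operators, but treated the right-handed operators, which squark exchange generates, in the $CP$-conserving case only.

In this paper we bound the $CP$-violating part of the squark exchange coupling at tree level. Decays to $J/\psi$ are well suited to this, because the SM amplitude is color suppressed and the squark amplitude is not. The difficulty is that naive factorization fails in these decays, so that the size and strong phase of the SM amplitude cannot be computed. We derive two identities in which both are replaced by measured quantities. The first, for $B_s\to J/\psi\phi$, excludes a large weak phase. It follows that the phase close to $\pm\pi/2$ seen at the $J/\psi$ pole of $B^+\to K^+\mu^+\mu^-$ \cite{LHCbphase} is a strong phase. The second identity then turns the small direct CPA of $B^-\to J/\psi K^-$ into a sharp limit.

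Several ingredients are known. The parity relation between left- and right-handed operators has been used to search for right-handed currents \cite{AH,Kagan}. Ref.~\cite{JKLL} introduced, for the SM operators in $B_d\to J/\psi K_S$, the strategy of computing only the color-singlet matrix element and taking the other from data. The direct CPA of $B^+\to J/\psi K^+$ was studied as a probe of new physics in Ref.~\cite{HNS}, with an assumed strong phase of $30^\circ$. The measured resonance phases were applied to CPAs of $B\to K\mu^+\mu^-$ itself in Ref.~\cite{BFKS}. To our knowledge, the combination made here and the resulting limits are new.

Section 2 contains the amplitudes, the two identities and all our assumptions. In Sec.~3 we derive the limit, apply it to the double charm decays, and explain where the method stops. Section 4 is a summary.

\section{Theoretical Framework}

\subsection{SM amplitudes}

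We use the products of color-singlet currents
\begin{equation}
Q_1=(\bar s\gamma^\mu P_Lc)(\bar c\gamma_\mu P_Lb),\qquad
Q_2=(\bar s\gamma^\mu P_Lb)(\bar c\gamma_\mu P_Lc),
\end{equation}
with Wilson coefficients $C_{1,2}$ at the scale $m_b$ \cite{BBL}, and we write $C_+=C_1+C_2$. The SM amplitude of $\bar B\to f$ is $\mathcal N(H_f+uP_f)$, where
\begin{equation}
\mathcal N=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*,\quad
u=\frac{V_{ub}V_{us}^*}{V_{cb}V_{cs}^*},\quad
H_f=\langle f|C_1Q_1+C_2Q_2+\dots|\bar B\rangle .
\end{equation}
The dots denote penguin operators, and $P_f$ collects all terms proportional to $u$. We choose quark phases such that $\mathcal N$ is real. All imaginary parts of couplings refer to this convention.

\subsection{Squark exchange amplitudes}

Exchange of $\tilde d_R$ gives the Hamiltonian \cite{KWY}
\begin{equation}
\mathcal H^{\rm RPV}_{\rm eff}=\mathcal N\epsilon\,(\tilde Q_2-\tilde Q_1)+h.c.,\qquad
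\epsilon\equiv x+iy=U\,\frac{\lambda''^*_{231}\lambda''_{221}}{2m_{\tilde d}^2\,\mathcal N}.
\label{eps}
\end{equation}
Here $\tilde Q_i$ is $Q_i$ with $P_L\to P_R$. The factor $U=[\alpha_s(m_b)/\alpha_s(m_{\tilde d})]^{4/\beta_0}$ is $1.41$ for $m_{\tilde d}=100$~GeV and $1.64$ for 1~TeV. With $\mathcal N=1.32\times10^{-6}~{\rm GeV}^{-2}$, Eq.~(\ref{old}) reads $|\epsilon|<0.43$.

The operator $\tilde Q_i$ is the parity image of $Q_i$, and QCD conserves parity. For a final state of definite parity we therefore have
\begin{equation}
\langle f|\tilde Q_i|\bar B\rangle=\eta_f\langle f|Q_i|\bar B\rangle ,
\end{equation}
where $\eta_f$ is the product of the parities of $\bar B$ and $f$. Thus $\eta_f=+1$ for a pseudoscalar and a vector, and for the $\perp$ state of two vectors. It is $-1$ for two pseudoscalars, and for the $L$ and $\parallel$ states of two vectors.

Let $R_f=\langle f|Q_2-Q_1+\dots|\bar B\rangle$, where the dots are the penguin operators induced by running. In units of $\mathcal N$, the $b$ decay amplitude and its $CP$ conjugate are
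\begin{equation}
\bar A_f=H_f+uP_f+\eta_f\epsilon R_f,\qquad
A_f=H_f+u^*P_f+\eta_f\epsilon^*R_f .
\label{amps}
\end{equation}
The operator $Q_1$ cancels in the combination
\begin{equation}
W_f\equiv H_f+C_1R_f=\langle f|C_+Q_2+\dots|\bar B\rangle .
\label{W}
\end{equation}
This is useful for charmonium, where $\langle Q_1\rangle$ has a color-octet part as large as its factorized value. In contrast, $\langle Q_2\rangle$ equals its factorized value $F_f$ up to relative corrections of order $1/N_c^2$ \cite{JKLL,FNW}. Eliminating $H_f$ gives
\begin{equation}
R_f=\frac{W_f+uP_f-\bar A_f}{C_1-\eta_f\epsilon}.
\label{R}
\end{equation}
From now on, a term $uP_f$ or ${\rm Re}\,u\,P_f$ that is added to $W_f$ is absorbed into $W_f$. For charmonium this changes $W_f$ by less than $0.5\%$, which is part of the uncertainty assigned below.

\subsection{Observables}

\paragraph{$B_s\to J/\psi\phi$.}
The quantities $\lambda_k=(q/p)\bar A_k/A_k$ are measured for each polarization. We take $|q/p|=1$. From Eq.~(\ref{amps}),
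\[
\frac{A_k}{\bar A_k}=1-2i\,\frac{\eta_kyR_k+{\rm Im}\,u\,P_k}{\bar A_k}.
\]
Inserting Eq.~(\ref{R}), with $\eta_\perp=-\eta_L=1$, we obtain the first identity,
\begin{equation}
\frac{A_L}{\bar A_L}-\frac{A_\perp}{\bar A_\perp}
=2iy\,(T_L+T_\perp)+2i\,{\rm Im}\,u\left(\frac{P_\perp}{\bar A_\perp}-\frac{P_L}{\bar A_L}\right),
\quad T_k=\frac{W_k/\bar A_k-1}{C_1-\eta_k\epsilon}.
\label{id1}
\end{equation}
The left side has modulus $|\lambda_L^{-1}-\lambda_\perp^{-1}|$. It does not depend on the mixing phase, and so is unaffected by new physics in that phase.

\paragraph{$B^-\to J/\psi K^-$.}
Here $\eta_f=1$, and we drop the label $f$. Write $\bar A=X+iY$ and $A=X-iY$, with the complex amplitudes
\begin{equation}
X=H+{\rm Re}\,u\,P+xR,\qquad Y={\rm Im}\,u\,P+yR .
\end{equation}
The $CP$-averaged rate measures $\rho^2=|X|^2+|Y|^2$. Eq.~(\ref{W}) gives $(C_1-x)R=W-X$, so that
\begin{equation}
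Y=v\,(W-X)+{\rm Im}\,u\,P,\qquad v\equiv\frac{y}{C_1-x}.
\label{Y}
\end{equation}
Since $|\bar A|^2-|A|^2=-4\,{\rm Im}(YX^*)$, the direct CPA obeys the second identity,
\begin{equation}
\mathcal A^{\rm dir}_{\rm CP}=\frac{|\bar A|^2-|A|^2}{|\bar A|^2+|A|^2}
=-\frac{2v\,{\rm Im}(WX^*)}{\rho^2}-\frac{2\,{\rm Im}\,u\;{\rm Im}(PX^*)}{\rho^2}.
\label{id2}
\end{equation}
Neither identity involves an expansion in $\epsilon$.

\paragraph{The $J/\psi$ pole in $B^\pm\to K^\pm\mu^+\mu^-$.}
Choose the phase of the final state such that $F>0$. The short-distance amplitude of this decay is proportional to real $B\to K$ form factors, as $F$ is. The residue at the $J/\psi$ pole is a real multiple of $\bar A$ for $B^-$ and of $A$ for $B^+$. In the sum over both charges, the interference term odd in $q^2-m_\psi^2$ is thus proportional to ${\rm Re}(\bar A+A)=2\,{\rm Re}X$, while the peak is proportional to $\rho^2$. The phase $\delta_\psi$ fitted in Ref.~\cite{LHCbphase} therefore satisfies
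\begin{equation}
|\cos\delta_\psi|=|{\rm Re}X|/\rho .
\label{cos}
\end{equation}
A small cosine can mean a large strong phase, $|{\rm Im}X|\simeq\rho$, or a large weak phase, $|Y|\simeq\rho$. Eq.~(\ref{id2}) constrains $y$ only in the first case. We will use Eq.~(\ref{id1}) to exclude the second.

\subsection{Input parameters}

The inputs are listed in Table~\ref{inputs}. As in Ref.~\cite{KWY}, the measurements that constrain the coupling are varied within $2\sigma$. Theoretical allowances are added linearly. Our limits hold throughout these ranges and are not assigned a confidence level.

\begin{table}[t]
\caption{Input parameters. Form factors are taken at $q^2=m_\psi^2$. Those for $B_s\to\phi$ are rounded values, uncertain by about $10\%$. The errors on $\lambda_k$ are statistical.}
\label{inputs}
\begin{center}\small
\begin{tabular}{lr}\hline\hline
$C_1=1.12$, $C_2=-0.27$, $C_+=0.85$ (leading order) & \cite{BBL}\\
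$|V_{cb}V_{cs}|=0.040$, $|u|=0.021$, $|{\rm Im}\,u|=0.019$ & \cite{PDG}\\
$f_\psi=0.405$ GeV, $f_+^{B\to K}=0.586$ & \cite{FNW}\\
$A_{12}^{B_s\to\phi}=0.29$, $V^{B_s\to\phi}=0.69$ & \cite{BSZ}\\ \hline
$\mathcal B(B^-\to J/\psi K^-)=1.02\times10^{-3}$, $\tau_{B_u}=1.638$ ps & \cite{PDG}\\
$\mathcal A^{\rm dir}_{\rm CP}(B^-\to J/\psi K^-)=(1.8\pm3.0)\times10^{-3}$ & \cite{PDG}\\
$\delta_\psi=-1.66,\ -1.50,\ 1.47$ or $1.63$, each $\pm0.05$ & \cite{LHCbphase}\\ \hline
$\mathcal B(B_s\to J/\psi\phi)=1.03\times10^{-3}$, $\tau_{B_s}=1.52$ ps & \cite{PDG}\\
$f_L=0.518$, $f_\perp=0.246$, $\delta_\perp-\delta_L=2.903\pm0.089$ & \cite{LHCbphi}\\
$|\lambda_L|=0.969^{+0.025}_{-0.024}$, $|\lambda_\perp/\lambda_L|=1.107^{+0.082}_{-0.076}$,
$\phi_s^\perp-\phi_s^L=-0.001^{+0.020}_{-0.021}$ & \cite{LHCbphi}\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The following items specify the hadronic input and our assumptions.
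\begin{itemize}
\item \underline{Normalization}: With the decay momenta $p_c=1.683$~GeV for $J/\psi K$ and $1.588$~GeV for $J/\psi\phi$, the factorized matrix elements of $Q_2$ are
\begin{align}
F&=\tfrac12f_\psi m_Bp_cf_+=1.05~{\rm GeV}^3,\nonumber\\
|F_L|&=2f_\psi m_{B_s}m_\phi A_{12}=1.29~{\rm GeV}^3,\\
|F_\perp|&=\frac{f_\psi m_\psi m_{B_s}p_cV}{\sqrt2\,(m_{B_s}+m_\phi)}=0.82~{\rm GeV}^3 .\nonumber
\end{align}
From $\mathcal B=\tau_Bp_c\,\mathcal N^2\sum_k\rho_k^2/(8\pi m_B^2)$ and the polarization fractions we find
\begin{equation}
\rho/F=0.30,\qquad \rho_L/|F_L|=0.19,\qquad \rho_\perp/|F_\perp|=0.21 .
\label{rho}
\end{equation}

\item \underline{Color-singlet matrix element}: For each of these three amplitudes we assume
\begin{equation}
\left|\frac{W_f}{C_+F_f}-1\right|\le\kappa=0.3 ,
\label{kappa}
\end{equation}
with independent corrections of arbitrary phase. Of this, $0.15$ is for $1/N_c^2$ terms, the size adopted in Ref.~\cite{FNW}. Another $0.10$ is for the normalization in Eq.~(\ref{rho}), and $0.05$ is for penguin operators and higher orders in $C_+$. Nothing is assumed about $\langle Q_1\rangle$.

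\item \underline{Penguin amplitudes}: The operator product expansion of Ref.~\cite{FNW} limits the penguin-induced direct CPA to $0.0133$ in $B_d\to J/\psi K_S$. For the $L$ and $\perp$ states of $J/\psi\phi$ it limits the direct CPA to $0.0192$ and the phase shift to $0.99^\circ$. Accordingly we take
\begin{equation}
|P|\le0.35\,\rho,\qquad |P_{L,\perp}|\le0.7\,|\bar A_{L,\perp}| ,
\label{pen}
\end{equation}
with arbitrary phases. We assume that the first range also covers the Zweig-suppressed annihilation term of the charged mode.

\item \underline{Relative phases in $J/\psi\phi$}: The twofold ambiguity of the angular analysis has been resolved by $S$--$P$ wave interference, in favor of the solution that approximately conserves $s$-quark helicity \cite{helicity}. In the convention of the data, the factorized $V-A$ amplitudes correspond to $\delta_\parallel-\delta_L=\delta_\perp-\delta_L=\pi$.

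\item \underline{Phase in $J/\psi K$}: All four solutions in Table~\ref{inputs} have $|\cos\delta_\psi|\le0.2$ at $2\sigma$. The fit takes the nonresonant amplitude to be real. To allow for a phase in that amplitude we double the range:
\begin{equation}
|{\rm Re}X|\le0.4\,\rho .
\label{reX}
\end{equation}
Ref.~\cite{LHCbphase} has been superseded by an analysis with more data and a fuller model \cite{LHCbnew}. We have not used the fitted phase of that analysis, and we show in Sec.~3.2 how the result depends on Eq.~(\ref{reX}).

\item \underline{Double charm modes}: Here $W_f$ is color suppressed, and naive factorization in the SM gives $W_f/\bar A_f\simeq0.3$. We assume only
\begin{equation}
|W_f/\bar A_f-1|\le1.5,
\label{DDass}
\end{equation}
and the same for the conjugate decay. This admits any phase when $|W_f/\bar A_f|\le0.5$. It is used only in Sec.~3.3.

\item \underline{RPV couplings}: Following Ref.~\cite{KWY}, we keep one coupling product and one exchanged sfermion. We consider the whole disk $|\epsilon|\le0.45$, which contains the region allowed by Eq.~(\ref{old}).
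\end{itemize}

\section{Numerical results and discussions}

\subsection{The limit from $B_s\to J/\psi\phi$}

At $2\sigma$ we have $|\lambda_L|\ge0.921$, $0.787\le|\lambda_L/\lambda_\perp|\le1.047$ and $|\arg(\lambda_L/\lambda_\perp)|\le0.043$. Hence $|\lambda_L^{-1}-\lambda_\perp^{-1}|\le0.236$. By Eq.~(\ref{pen}), the penguin term of Eq.~(\ref{id1}) is at most $0.054$ in modulus. Therefore
\begin{equation}
2|y|\,|T_L+T_\perp|\le0.29 .
\label{upper}
\end{equation}

We need a lower bound on $|T_L+T_\perp|$. Since $|\lambda_k|\le1.30$, we have
\[
|\bar A_k|=\rho_k\sqrt{\frac{2|\lambda_k|^2}{1+|\lambda_k|^2}}\le1.13\,\rho_k<0.25\,|F_k| .
\]
So $g_k\equiv C_+F_k/\bar A_k$ satisfies $|g_k|\ge3.4$. The angle between $g_L$ and $g_\perp$ is at most
\[
(\pi-2.903)+2\times0.089+\tfrac12\times0.043<0.44 ,
\]
where the last term converts the $CP$-averaged phase to that of the $b$ decay. The angle between $C_1+\epsilon$ and $C_1-\epsilon$ is
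\[
\arctan\frac{2C_1|y|}{C_1^2-|\epsilon|^2}\le\min(0.77,\ 2.13|y|).
\]
The two numbers $g_k/(C_1-\eta_k\epsilon)$ therefore lie within an angle
\begin{equation}
\psi=0.22+\min(0.39,\ 1.07|y|)
\end{equation}
of their bisector. By Eq.~(\ref{kappa}), the projection of $T_k$ on this bisector is at least
\[
\frac{3.4(\cos\psi-\kappa)-1}{|C_1-\eta_k\epsilon|}>0 .
\]
Next, $|C_1^2-\epsilon^2|^2=(C_1^2+y^2)^2-x^2(2C_1^2-2y^2-x^2)$, and the last bracket is positive on our disk. It follows that
\[
\frac1{|C_1-\epsilon|}+\frac1{|C_1+\epsilon|}\ge\frac2{|C_1^2-\epsilon^2|^{1/2}}\ge\frac2{\sqrt{C_1^2+y^2}} .
\]
Adding the two projections, we find from Eq.~(\ref{upper})
\begin{equation}
\frac{4\,[\,3.4(\cos\psi-0.3)-1\,]}{\sqrt{C_1^2+y^2}}\;|y|\le0.29 .
\end{equation}
For $|y|\le0.45$ we have $\psi\le0.61$. The coefficient of $|y|$ then exceeds $2.5$, so $|y|<0.12$. This in turn gives $\psi<0.35$ and a coefficient above $4.16$. Hence
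\begin{equation}
|y|<0.07 .
\label{step1}
\end{equation}
This limit uses neither the mixing phase nor the overall strong phase. It is already six times below Eq.~(\ref{old}).

\subsection{The limit from $B^-\to J/\psi K^-$}

Let $s=|{\rm Im}X|/\rho$. Eq.~(\ref{kappa}) and $|X|\le\rho$ imply
\[
|{\rm Im}(WX^*)|\ge C_+F\rho\,(s-\kappa).
\]
In Eq.~(\ref{id2}) the left side is at most $0.0078$ in modulus, and the penguin term is at most $0.0133$. For $s>\kappa$ we obtain
\begin{equation}
|v|\le\frac{\rho}{F}\;\frac{0.0078+0.0133}{2C_+(s-\kappa)} .
\label{vbound}
\end{equation}
A lower bound on $s$ follows from the definition of $\rho$ and Eqs.~(\ref{Y}) and (\ref{rho})--(\ref{reX}):
\begin{align}
s^2&\ge1-0.4^2-|Y|^2/\rho^2,\label{sbound}\\
|Y|/\rho&\le\left[(1+\kappa)C_+F/\rho+1\right]|v|+0.35\,|{\rm Im}\,u|\le4.69\,|v|+0.007 .\label{Ybound}
\end{align}

Eq.~(\ref{step1}) gives $|v|<0.07/0.67<0.105$. Then $|Y|/\rho<0.5$ and $s>0.76$, so the large phase seen at the $J/\psi$ pole is a strong phase. Eq.~(\ref{vbound}) now yields $|v|<0.0081$. Using this value in Eqs.~(\ref{sbound}) and (\ref{Ybound}), we find $|Y|/\rho<0.045$ and $s>0.915$. A second use of Eq.~(\ref{vbound}) gives our main result,
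\begin{equation}
|y|<0.0061\,(C_1-x)<0.0096 .
\label{main}
\end{equation}
By Eq.~(\ref{eps}), and because $U$ grows with the squark mass,
\begin{equation}
\boxed{\;|{\rm Im}\,\lambda''^*_{231}\lambda''_{221}|<1.8\times10^{-4}\left(\frac{m_{\tilde d}}{100~{\rm GeV}}\right)^2\;}
\label{mainl}
\end{equation}
for $m_{\tilde d}\ge100$~GeV.

The result is not very sensitive to the phase input. Replace $0.4$ by $0.7$ in Eq.~(\ref{reX}), which allows $\delta_\psi$ to lie about $45^\circ$ away from $\pm\pi/2$. The same two steps give $s>0.50$ and then $s>0.70$, and the limit weakens by a factor $1.5$. If the phase measurement is discarded altogether, Eq.~(\ref{step1}) remains. Almost two thirds of the limit (\ref{main}) comes from the penguin allowance.

For comparison we estimate the present reach of $B_s$ mixing, which is treated in detail in Refs.~\cite{Wang,Domingo}. The $c$--$\tilde d_R$ box generates $(\bar s\gamma^\mu P_Rb)^2$ with the coefficient $(\lambda''^*_{231}\lambda''_{221})^2/(64\pi^2m_{\tilde d}^2)$. The SM coefficient of the left-handed operator is $8.6\times10^{-11}~{\rm GeV}^{-2}$. For an imaginary coupling product the box is real, so it is tested by $\Delta m_s$ and not by the mixing phase. Allowing a $10\%$ effect gives
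\begin{equation}
|\lambda''^*_{231}\lambda''_{221}|\lesssim0.07\;(m_{\tilde d}/1~{\rm TeV}),
\label{box}
\end{equation}
or $0.05$ if $\tilde c_R$ is equally light. At 1~TeV this means $|x|\lesssim0.05$, and Eq.~(\ref{main}) becomes $|{\rm Im}\,\lambda''^*_{231}\lambda''_{221}|<0.012$. This is four to six times stronger than the mixing limit, and it remains the stronger of the two up to about 4--6~TeV. The estimate (\ref{box}) plays no role in the derivation of Eq.~(\ref{mainl}).

\subsection{Double charm $B_s$ decays}

Let $f$ be $D_s^+D_s^-$, $D_s^{*\pm}D_s^\mp$, or one transversity state of $D_s^{*+}D_s^{*-}$. Form the vector
\[
\mathbf a=\big(\mathcal M(B^0_s\to f),\ (q/p)\,\mathcal M(\bar B^0_s\to f)\big),
\]
and let $\lambda_f$ be the ratio of its second component to its first. The usual coefficients $\mathcal S_f$ and $\mathcal C_f$ are the last two components of the unit vector
\begin{equation}
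\mathbf n=\frac{(2\,{\rm Re}\lambda_f,\ 2\,{\rm Im}\lambda_f,\ 1-|\lambda_f|^2)}{1+|\lambda_f|^2}.
\end{equation}
Denote by $\mathbf a_0$ and $\mathbf n_0$ the same vectors at $y=0$, with $x$ and $q/p$ held fixed. At $y=0$ the squark amplitude has the weak phase of the SM tree amplitude, so it brings no new source of $CP$ violation.

Define $\theta$ by $\cos\theta=|\mathbf a_0^\dagger\mathbf a|/(|\mathbf a_0||\mathbf a|)$. Then $\mathbf n\cdot\mathbf n_0=\cos2\theta$, and so $|\mathbf n-\mathbf n_0|=2\sin\theta$. The distance from $\mathbf a$ to the complex line through $\mathbf a_0$ is $|\mathbf a|\sin\theta$, and it cannot exceed $|\mathbf a-\mathbf a_0|$. Hence
\[
|\mathbf n-\mathbf n_0|\le2\,|\mathbf a-\mathbf a_0|/|\mathbf a| .
\]
By Eqs.~(\ref{amps}), (\ref{R}) and (\ref{DDass}), each component of $\mathbf a-\mathbf a_0$ is at most $1.5|y|/(C_1-\eta_fx)$ times the corresponding component of $\mathbf a$ in modulus. With Eq.~(\ref{main}), the shifts caused by $y$ satisfy
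\begin{equation}
\sqrt{(\Delta\mathcal S_f)^2+(\Delta\mathcal C_f)^2}\le\frac{3|y|}{C_1-\eta_fx}<0.0183\;\frac{C_1-x}{C_1-\eta_fx}.
\label{DD}
\end{equation}

\begin{table}[t]
\caption{Squark exchange effects on the mixing-induced CPAs of $B_s$ decays. In the last row, the range from Ref.~\cite{KWY} refers to the $CP$-even combination, and our limits hold for each of its two polarizations.}
\label{results}
\begin{center}
\begin{tabular}{lcccc}\hline\hline
Final state & $\eta_f$ & $\mathcal S_f$ in Ref.~\cite{KWY} & \multicolumn{2}{c}{Limit on $|\Delta\mathcal S_f|$}\\
 & & & $|\epsilon|\le0.45$ & $|x|\le0.05$\\ \hline
$D_s^+D_s^-$ & $-$ & $[-0.60,0.62]$ & $0.043$ & $0.021$\\
$D_s^{*+}D_s^-$ & $+$ & $[-0.46,0.48]$ & $0.019$ & $0.019$\\
$D_s^+D_s^{*-}$ & $+$ & $[-0.49,0.45]$ & $0.019$ & $0.019$\\
$(D_s^{*+}D_s^{*-})_{L,\parallel}$ & $-$ & $[-0.54,0.55]$ & $0.043$ & $0.021$\\ \hline\hline
\end{tabular}
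\end{center}
\end{table}

Table~\ref{results} gives the numbers. The allowed effects are more than ten times smaller than those of Ref.~\cite{KWY}. They are also well below the $1\sigma$ error of the direct measurement (\ref{DsDs}).

\subsection{Slepton exchange and $b\to c\bar cd$ decays}

We claim no new limit on the other three coupling products of Ref.~\cite{KWY}, for the following reasons.

After a Fierz transformation, slepton exchange in $b\to c\bar cs$ gives the parity image of $(\bar s_\alpha\gamma^\mu P_Lb_\beta)(\bar c_\beta\gamma_\mu P_Rc_\alpha)$. Both identities still hold if $R$ is the matrix element of this operator. However, only the axial part of the color-octet charm current now cancels in $W=H+C_1R$. Let $v_8$ be the vector octet matrix element, normalized as in Ref.~\cite{FNW}. Then
\[
W\simeq\left(C_2+\tfrac23C_1+4C_1v_8\right)F=(0.48+4.5\,v_8)F .
\]
This vanishes at $v_8\simeq-0.1$, a value that large-$N_c$ counting permits.

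For $b\to c\bar cd$ the corresponding mode is $B\to J/\psi\pi$. There the penguin term is not Cabibbo suppressed, and the allowance $0.0133$ grows to about $0.29$ \cite{FNW}. It could hide a sizable RPV contribution.

\section{Summary}

We have limited the $CP$-violating part of RPV squark exchange in $b\to c\bar cs$ without computing the nonfactorizable SM amplitudes of $B$ decays to $J/\psi$. The polarization dependence of $CP$ violation in $B_s\to J/\psi\phi$ gives $|{\rm Im}\,\epsilon|<0.07$, whatever the mixing phase and the overall strong phase. This identifies the phase measured at the $J/\psi$ pole of $B^+\to K^+\mu^+\mu^-$ as a strong phase. The direct CPA of $B^-\to J/\psi K^-$ then gives $|{\rm Im}\,\epsilon|<0.0096$, compared with $|\epsilon|<0.43$ in Ref.~\cite{KWY}. These results rest on the hadronic ranges stated in Sec.~2.4, and they do not constrain the real part of the coupling.

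Within those ranges, the large mixing-induced CPAs previously allowed for squark exchange in $\bar B^0_s\to D_s^{(*)+}D_s^{(*)-}$ are excluded. The remaining shifts are at most $2$--$4\%$. A $10\%$ departure of these asymmetries from the values implied by the $B_s$ mixing phase would have to come from another source, for example slepton exchange.

\end{document}
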